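\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Mg}{\mathfrak{M}_g}
\newcommand{\Mbar}{\overline{\mathfrak{M}}_g}
\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\Opbar}{\overline{\mathfrak{Op}}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
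\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fitt}{Fitt}

\begin{document}

\title{Singularities of the moduli of dormant opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g\geq 2$ and $1<n<p$. We show that the moduli stack of dormant $\mathfrak{sl}_n$-opers on curves of genus $g$ in characteristic $p$ is smooth, or irreducible, if and only if $n\in\{2,p-2,p-1\}$. For every $n$ it is a local complete intersection, flat over the moduli stack of stable curves. For $3\leq n\leq p-3$, the symmetric powers of dormant $\mathfrak{sl}_2$-opers form an irreducible component. This component meets the others along a divisor, whose class over the smooth curves we compute.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper determines the ranks to which S.~Mochizuki's smoothness and irreducibility theorem for the moduli of dormant $\mathfrak{sl}_2$-opers extends. In every genus $g\geq 2$ and every characteristic $p>n$, the answer is
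\[
\fbox{\textit{the moduli stack of dormant $\mathfrak{sl}_n$-opers is smooth}}
\iff
\fbox{$n\in\{2,p-2,p-1\}$}
\]
and the same holds with ``irreducible'' in place of ``smooth''.

\subsection*{0.1}
Let $k$ be an algebraically closed field of characteristic $p$, and let $g\geq 2$ and $1<n<p$. In local terms, a \emph{dormant $\mathfrak{sl}_n$-oper} on a curve over $k$ is a normalized monic differential operator of order $n$ whose $p$-curvature vanishes. We write $\Opbar_{n,g}$ for the moduli stack of stable curves of genus $g$ equipped with such an oper, and $\Op_{n,g}$ for the open substack where the curve is smooth. They are finite over the moduli stacks of curves $\Mbar$ and $\Mg$ (cf.~\cite{JP}, \cite{W1}).

As part of $p$-adic Teichm\"uller theory, Mochizuki proved that $\Opbar_{2,g}$ is smooth and irreducible (cf.~\cite{Mzk}, Chap.~II, Theorem 2.8). Y.~Wakabayashi constructed isomorphisms $\Opbar_{n,g}\cong\Opbar_{p-n,g}$ (for $n<p-1$) and $\Opbar_{p-1,g}\cong\Mbar$, which give the same properties for $n=p-2$ and $n=p-1$ (cf.~\cite{W2}). He also studied irreducibility in rank two and higher level (cf.~\cite{W4}).

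For the other values of $n$, previous work concerns mainly the generic fiber over $\Mbar$ (cf.~\cite{W1}, Theorems G and H). N.~Karube and Wakabayashi record the geometric structure of the moduli stack in higher rank as an open problem, and they treat its analogue for elliptic curves (cf.~\cite{KW}, Introduction).

\subsection*{0.2}
Our main result is the following (cf.~Theorem \ref{thmA}).

\begin{intthm}\label{A}
Let $\mathfrak{Y}$ be either $\Opbar_{n,g}$ or $\Op_{n,g}$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $n\in\{2,p-2,p-1\}$;
\item[(b)] $\mathfrak{Y}$ is smooth over $k$;
\item[(c)] the reduced stack $\mathfrak{Y}_{\mathrm{red}}$ is normal;
\item[(d)] $\mathfrak{Y}$ is irreducible.
\end{itemize}
\end{intthm}

Thus the singularities cannot be removed by discarding nilpotents or singular curves. The next assertion is the part of Mochizuki's theorem that survives in every rank (cf.~Theorem \ref{thmB}).

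\begin{intthm}\label{B}
The stack $\Opbar_{n,g}$ is a local complete intersection of pure dimension $3g-3$, and it is flat over $\Mbar$. In particular, each of its irreducible components dominates $\Mbar$.
\end{intthm}

Theorem \ref{A} follows from a more precise statement. Let $\Sigma\subseteq\Opbar_{n,g}$ be the locus of $(n-1)$-st symmetric powers of dormant $\mathfrak{sl}_2$-opers, and let $\lambda$ be the Hodge class (cf.~Propositions \ref{components} and \ref{gamma}, Corollary \ref{interior}, and Theorem \ref{class}).

\begin{intthm}\label{C}
Suppose that $3\leq n\leq p-3$.
\begin{itemize}
\item[(i)] The locus $\Sigma$ is a smooth irreducible component of $\Opbar_{n,g}$. There is at least one other component, and there are at least two others if $4\leq n\leq p-4$.
\item[(ii)] The intersection of $\Sigma$ with the union of the other components is the support of a canonical effective Cartier divisor $\Gamma$ on $\Sigma$. This divisor meets $\Op_{n,g}$.
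\item[(iii)] In the rational Chow group of $\Sigma\cap\Op_{n,g}$,
\[
[\Gamma]=\frac{(n-2)(p-n-2)\bigl(n(p-n)+2p-3\bigr)}{p}\cdot\lambda .
\]
In particular, $\Gamma$ meets every complete curve in $\Sigma\cap\Op_{n,g}$.
\end{itemize}
\end{intthm}

\subsection*{0.3}
We comment on the proofs and on the closest earlier work. Over smooth curves, dormant opers are points of a Quot scheme of expected dimension zero. This is due to K.~Joshi and C.~Pauly (cf.~\cite{JP}; see \cite{W1} for families), so the new content of Theorem \ref{B} lies at the boundary. There we use the construction of \cite{W2}, which presents a dormant oper of rank $n$ as a quotient of a canonical oper of rank $p$, with kernel of rank $p-n$. We deform this quotient.

For Theorem \ref{C}, we specialize to chains of elliptic curves. The contrast between the ordinary and supersingular cases for a single elliptic curve is studied in \cite{KW}. It gives a point on the boundary where several components meet, and Theorem \ref{B} lets us move this intersection into the interior. Infinitesimal deformations of symmetric powers are studied in \cite{W3}.

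When $p>n\cdot\max\{g-1,2\}$, reducibility alone can also be approached through the generic \'etaleness theorem and the degree formula of \cite{W1}. We use neither result. We do not list all the irreducible components, and we do not decide whether $\Op_{n,g}$ is connected. Corollary \ref{interior} (ii) is a partial result on the latter question.

\section{Preliminaries}

We keep $k$, $p$, $g$, $n$ as in the Introduction. All schemes are locally noetherian $k$-schemes.

\subsection{}
Let $X\to S$ be a stable curve of genus $g$. Its dualizing sheaf $\omega$ is the sheaf of relative logarithmic differentials. Let $\cD$ be the sheaf of logarithmic crystalline differential operators. It is generated by $\cO_X$ and $\omega^{-1}$, and a left $\cD$-module is an $\cO_X$-module with an $\omega$-valued connection.

For a local section $\partial$ of $\omega^{-1}$, let $\partial^{(p)}\in\omega^{-1}$ be its $p$-th power as a logarithmic derivation. The element $\partial^p-\partial^{(p)}$ is central in $\cD$ and acts on any $\cD$-module as the $p$-curvature. Let $\cA$ be the quotient of $\cD$ by these elements. A \emph{dormant bundle} is a left $\cA$-module that is locally free of finite rank over $\cO_X$. The sheaf of horizontal sections of $\cW$ is denoted by $\cW^\nabla$. We regard it as a coherent sheaf on the Frobenius twist $X^{(1)}$ by means of the relative Frobenius morphism $F:X\to X^{(1)}$.

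If $X/S$ is smooth, Cartier's theorem says that $\cW\mapsto\cW^\nabla$ is an equivalence from quasi-coherent $\cA$-modules to quasi-coherent sheaves on $X^{(1)}$, with inverse $F^*$ (cf.~\cite{Katz}, Theorem 5.1).

\subsection{}\label{grading}
\'Etale locally on $X$, the sheaf $\omega^{-1}$ has a generator $\partial$ with $\partial^{(p)}=\partial$. At a smooth point we take $u\partial_u$, where $u$ is an invertible \'etale coordinate. At a node with equation $xy=t$ we take
\begin{equation}\label{nodefield}
\partial=x\partial_x-y\partial_y .
\end{equation}
On an affine chart of this kind, every $\cA$-module is the direct sum of the eigenspaces of $\partial$, with eigenvalues in $\Fp$. By the Leibniz rule, $\cO_X$ becomes an $\Fp$-graded ring, and \emph{$\cA$-modules are the same as graded $\cO_X$-modules}. The horizontal sections form the part of degree $0$. The projectors onto the graded parts are polynomials in $\partial$. Hence taking horizontal sections is exact and commutes with base change in $S$.

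At a node of a fiber, (\ref{nodefield}) acts linearly on the fiber of any $\cD$-module. We call this endomorphism the \emph{residue}. For a dormant bundle, an eigenbasis of the residue lifts to a homogeneous local basis.

\subsection{}
Let $\cB$ be a line bundle on $X$, and let $\cD^{<n}$ be the sheaf of operators of order $<n$.

\begin{defi}
A \emph{$\cB$-oper of rank $n$} is a quotient left $\cD$-module $\cD\otimes\cB\twoheadrightarrow\cV$ such that $\cD^{<n}\otimes\cB\to\cV$ is an isomorphism. It is \emph{dormant} if $\cV$ is a dormant bundle.
\end{defi}

Given local generators $\partial$ of $\omega^{-1}$ and $b$ of $\cB$, a $\cB$-oper amounts to the monic operator $\partial^n+u_1\partial^{n-1}+\dots+u_n$ that annihilates the image of $b$. The order filtration on $\cV$ has graded pieces $\cB\otimes\omega^{-i}$ for $0\leq i<n$. Hence
\[
\det\cV=\cB^n\otimes\omega^{-n(n-1)/2}.
\]
A \emph{determinant datum} is a pair $(\cB,\nabla_0)$, where $\nabla_0$ is a dormant connection on this line bundle. The $p$-th power of a line bundle has a canonical dormant connection. So a determinant datum exists on the universal curve: take $\cB=\omega^t$ with $2t\equiv n-1 \pmod p$.

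\subsection{}
We shall use the following known results.

\begin{thm}\label{known}\leavevmode
\begin{itemize}
\item[(i)] \textup{(cf.~\cite{W1}, Theorem C)} The morphism $\Opbar_{n,g}\to\Mbar$ is representable and finite.
\item[(ii)] \textup{(cf.~\cite{W1}, Theorem D; \cite{W2}, \S\,6.2)} Let $(\cB,\nabla_0)$ be a determinant datum on $X/S$. Projectivization identifies the functor of dormant $\cB$-opers of rank $n$ with determinant connection $\nabla_0$ with $\Opbar_{n,g}\times_{\Mbar}S$.
\item[(iii)] \textup{(cf.~\cite{Mzk}, Chap.~II, Theorem 2.8)} The stack $\Opbar_{2,g}$ is smooth and irreducible of dimension $3g-3$.
\item[(iv)] \textup{(cf.~\cite{W2}, Theorems A and B)} Over $\Mbar$, there are isomorphisms $\Opbar_{n,g}\cong\Opbar_{p-n,g}$ for $1<n<p-1$, and $\Opbar_{p-1,g}\cong\Mbar$.
\end{itemize}
\end{thm}

Any dormant $\cB'$-oper $\cV'$ can be put in the form required in (ii) without changing its projectivization. Indeed, as $n$ is invertible, $\cB\otimes\cB'^{-1}$ has a unique connection for which $\cV'\otimes\cB\otimes\cB'^{-1}$ has determinant connection $\nabla_0$. This connection is dormant.

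\subsection{}
The dual of an oper is an oper, so $\cV\mapsto\cV^\vee$ defines an involution $\iota$ of $\Opbar_{n,g}$ over $\Mbar$. Since $n<p$, the assignment $\cV\mapsto\Sym^{n-1}\cV$ defines a morphism
\[
\sigma:\Opbar_{2,g}\to\Opbar_{n,g}
\]
over $\Mbar$. Its image is $\Sigma$.

\begin{lemma}\label{immersion}
If $n\leq p-2$, then $\sigma$ is a closed immersion.
\end{lemma}

\begin{proof}
The morphism $\sigma$ is finite, so it suffices to show that it is a monomorphism. Locally, an oper of rank $2$ is an operator $\partial^2-u\partial-q$, where $u$ is fixed by the determinant datum. Put $v_i:=b^{n-1-i}(\partial b)^i$. Then
\[
\partial v_i=(n-1-i)v_{i+1}+iuv_i+iqv_{i-1}.
\]
Hence the annihilator of $v_0$ is the operator $L_n$ defined by
\[
L_0=1,\qquad L_1=\partial,\qquad L_{i+1}=(\partial-iu)L_i-i(n-i)qL_{i-1}.
\]
The coefficient of $\partial^{n-1}$ in $L_n$ does not involve $q$. The coefficient of $\partial^{n-2}$ is $-\frac{n(n^2-1)}{6}q$ plus an expression in $u$ and its derivatives. As $n(n^2-1)/6$ is invertible, $L_n$ determines $q$. The assertion follows from Theorem \ref{known} (ii).
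\end{proof}

\section{Flatness of the moduli of dormant opers}

In this section we prove Theorem \ref{B}. We show that the tangent and obstruction spaces of a dormant oper have the same dimension, even on a singular curve.

\subsection{}
We begin with a Riemann--Roch formula for horizontal sections.

\begin{lemma}\label{RR}
Let $X$ be a stable curve of genus $g$ over $k$, and let $\cW$ be a dormant bundle of rank $\rho$ on $X$. Then
\[
\chi(\cW^\nabla)=\frac{\deg\cW}{p}+\rho(1-g).
\]
\end{lemma}

\begin{proof}
Let $\nu:\widetilde X\to X$ be the normalization, and put $\widetilde\cW:=\nu^*\cW$. For a node $c$, let $z_c$ be the dimension of the kernel of the residue at $c$. The sequence
\[
0\to\cW\to\nu_*\widetilde\cW\to\bigoplus_c\cW|_c\to0
\]
is an exact sequence of $\cA$-modules. By \S\,\ref{grading},
\begin{equation}\label{chi1}
\chi(\cW^\nabla)=\chi(\widetilde\cW^\nabla)-\sum_c z_c .
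\end{equation}

By Cartier's theorem, $F^*\widetilde\cW^\nabla\to\widetilde\cW$ is an isomorphism away from the preimages of the nodes. Let $e$ be a member of a homogeneous basis at $c$, with $\partial e=ae$ and $0\leq a<p$. If $a=0$, then $e$ is horizontal. If $a\neq0$, the horizontal multiples of $e$ are generated by $x^{p-a}e$ on one branch and by $y^ae$ on the other. So $c$ contributes $p(\rho-z_c)$ to the length of the cokernel, and
\begin{equation}\label{chi2}
\deg\widetilde\cW^\nabla=\frac{\deg\cW}{p}-\sum_c(\rho-z_c).
\end{equation}
Finally, $\chi(\cO_{\widetilde X})=1-g+\sum_c1$. The assertion follows from (\ref{chi1}), (\ref{chi2}), and the Riemann--Roch theorem on $\widetilde X^{(1)}$.
\end{proof}

\subsection{}\label{Qsec}
Fix a determinant datum $(\cB,\nabla_0)$ on $X/S$. Let $Q_n$ be the functor of all dormant $\cB$-opers of rank $n$, with no condition on the determinant.

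Let $Z$ be the functor of global sections $\alpha$ of $\omega$ such that $(\cO_X,d+\alpha)$ is dormant. It is a closed subgroup scheme of the Hodge bundle. We may also view it as the functor $Q_1$ for $\cB=\cO_X$. It is quasi-finite over $S$. Indeed, on a geometric fiber the residues of $\alpha$ lie in $\Fp$. If they vanish, then $\alpha$ is a regular, locally logarithmic form on the normalization. Such forms correspond to $p$-torsion points of the Jacobian.

Twisting by $(\cO_X,d+\alpha)$ adds $n\alpha$ to the determinant connection, and multiplication by $n$ is an automorphism of $Z$. Theorem \ref{known} (ii) therefore gives
\begin{equation}\label{product}
Q_n\cong\bigl(\Opbar_{n,g}\times_{\Mbar}S\bigr)\times_SZ .
\end{equation}
In particular, $Q_n$ is a quasi-finite $S$-scheme.

Following \cite{W2}, \S\,4.1, we put $\cP:=\cA\otimes\cB$. This is a dormant bundle of rank $p$. A point of $Q_n$ is an exact sequence of dormant bundles
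\[
0\to\cK\to\cP\to\cV\to0
\]
in which $\cK$ is complementary to $\cD^{<n}\otimes\cB$. Hence $\cK$ has a filtration with graded pieces $\cB\otimes\omega^{-j}$ for $n\leq j<p$. It follows that $\sHom_{\cO_X}(\cK,\cV)$ has a filtration with graded pieces
\begin{equation}\label{pieces}
\omega^{j-i}\qquad(0\leq i<n\leq j<p).
\end{equation}
We set
\[
\cH:=\sHom_{\cA}(\cK,\cV)=\sHom_{\cO_X}(\cK,\cV)^\nabla .
\]
The mean value of $j-i$ in (\ref{pieces}) is $p/2$. So Lemma \ref{RR} shows that, on each fiber over a $k$-point,
\begin{equation}\label{chi0}
\chi(\cH)=0 .
\end{equation}

\begin{prop}\label{Qflat}
Let $S$ be \'etale over $\Mbar$, and let $1\leq n<p$. Then $Q_n$ is flat over $S$ and is a local complete intersection.
\end{prop}

\begin{proof}
Fix a $k$-point of $Q_n$, with associated sheaf $\cH$. Let $R$ be the completed local ring of $S$ at its image. Let $A'\to A$ be a surjection of Artinian local $R$-algebras with residue field $k$, whose kernel $I$ is killed by the maximal ideal. Suppose that a deformation $\cK_A\subseteq\cP_A$ of our point is given.

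We claim that $\cK_A$ lifts to $A'$ on each affine chart as in \S\,\ref{grading}. The graded surjection $\cP_A\to\cV_A$ has an $\cO_X$-linear section. The component of degree $0$ of this section is again a section. Thus $\cK_A$ is the image of an idempotent in $\End_{\cO_X}(\cP_A)_0$. The homomorphism
\[
\End_{\cO_X}(\cP_{A'})_0\to\End_{\cO_X}(\cP_A)_0
\]
is surjective with nilpotent kernel, so the idempotent lifts. The image of a lift is a graded direct summand of $\cP_{A'}$. By Nakayama's lemma it is complementary to $\cD^{<n}\otimes\cB$. This proves the claim.

The local lifts as subbundles form a torsor under $\sHom_{\cO_X}(\cK,\cV)\otimes_kI$. Those that are $\cA$-submodules form a torsor under $\cH\otimes_kI$. So the deformation functor has relative tangent space $H^0(\cH)$, and it has a complete obstruction theory with values in $H^1(\cH)$.

By the usual bound on the number of relations (cf.~\cite{FGA}, Chap.~6), the completed local ring of $Q_n$ has the form
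\[
R[[z_1,\dots,z_a]]/(f_1,\dots,f_b),\qquad a=h^0(\cH),\quad b\leq h^1(\cH).
\]
By (\ref{chi0}), $b\leq a$. As $Q_n$ is quasi-finite, the images of the $f_i$ in $k[[z_1,\dots,z_a]]$ define an Artinian ring. Hence $b=a$ and these images form a regular sequence. Both assertions follow.
\end{proof}

\begin{thm}[= Theorem \ref{B}]\label{thmB}
The stack $\Opbar_{n,g}$ is a local complete intersection of pure dimension $3g-3$, and it is flat over $\Mbar$.
\end{thm}

\begin{proof}
Let $S$ be \'etale over $\Mbar$. The scheme $Z=Q_1$ is flat over $S$ by Proposition \ref{Qflat}, and it has a section. By (\ref{product}), the morphism $Q_n\to\Opbar_{n,g}\times_{\Mbar}S$ is faithfully flat. So flatness over $S$ descends from $Q_n$. The complete intersection property descends as well: if $A\to A'$ is a flat local homomorphism and $A'$ is a complete intersection, then so is $A$ (cf.~\cite{Av}). Finally, the stack is nonempty because it contains $\Sigma$, and it is finite and flat over $\Mbar$. This gives the dimension.
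\end{proof}

\section{Dormant opers on chains of elliptic curves}

In this section we describe an open and closed part of the moduli of dormant opers on a chain of elliptic curves.

\subsection{}
Let $S$ be the spectrum of a local ring, and let $E_1,\dots,E_g$ be elliptic curves over $S$. Choose sections $x_i$ of $E_i$ for $i<g$ and $y_i$ of $E_i$ for $i>1$, with $x_i$ and $y_i$ disjoint. Let $X/S$ be the stable curve obtained by identifying $x_i$ with $y_{i+1}$ for each $i<g$. At each node we use (\ref{nodefield}), where $x$ is a coordinate at $x_i$ and $y$ is a coordinate at $y_{i+1}$.

Choose a generator $\delta_i$ of the tangent bundle of $E_i$. As derivations,
\[
\delta_i^p=h_i\delta_i,\qquad h_i\in\Gamma(S,\cO_S).
\]
Here $h_i$ is the Hasse invariant, which vanishes exactly at the supersingular fibers.

Let $\cB_2$ be a line bundle on $X$ glued from $\cO_{E_1}$ and the $\cO_{E_i}(y_i)$ for $i>1$. Put $\cB:=\cB_2^{\,n-1}$. Away from the nodes, $\cB$ is generated by the section $1$.

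\begin{defi}
A $\cB$-oper of rank $n$ is \emph{standard} if its residue at each node has characteristic polynomial $t(t-1)\cdots(t-n+1)$.
\end{defi}

For dormant opers this is an open and closed condition. Indeed, along a nodal section the eigenspaces of the residue are direct summands of a vector bundle, so their ranks are locally constant.

\begin{lemma}\label{glue}
Let $T$ be an $S$-scheme.
\begin{itemize}
\item[(i)] Let $L_1,\dots,L_g\in\Gamma(T,\cO_T)[t]$ be monic of degree $n$. There is a unique standard $\cB$-oper on $X_T$ in which, away from the nodes, the section $1$ is annihilated by $L_i(\delta_i)$ on $E_i$.
\item[(ii)] Every standard dormant $\cB$-oper on $X_T$ arises in this way.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Near a node, a $\cB$-oper is a monic operator $\partial^n+u_1\partial^{n-1}+\dots+u_n$ with $u_j\in\cO_{X_T}$. Its value at the node is the characteristic polynomial of the residue. So it suffices to give such operators on the two branches, with the prescribed value at the node.

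Near $x_i$, put $\theta:=x\partial_x$. Up to a unit, $x^nL_i(\delta_i)$ is monic in $\theta$, and it reduces to $\theta(\theta-1)\cdots(\theta-n+1)$ modulo $x$. The same holds near $y_i$ with $\theta:=y\partial_y$. There, however, $\cB$ is generated by $y^{1-n}$. This shifts the roots to $1-n,\dots,0$. As $\partial=-\theta$ on that branch, the roots for $\partial$ are again $0,\dots,n-1$. This proves existence. Uniqueness holds because the smooth locus is schematically dense.

(ii) Restrict the oper to $E_i$, and work near a point of the section $x_i$. Choose a homogeneous basis $e_0,\dots,e_{n-1}$ with $\theta e_j=je_j$. Write the image of $1$ as $\sum_jw_je_j$. It is a cyclic vector for the residue, so each $w_j$ is a unit.

The sections $x^{-j}e_j$ are horizontal. Hence the annihilator of $1$ is the operator of order $n$, monic in $\partial_x$, that kills the functions $x^jw_j$. Modulo $x$, the Wronskian matrix of these functions is triangular with diagonal entries $j!\,w_j$. These are units because $n<p$. By Cramer's rule, the operator has regular coefficients.

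The same argument applies at $y_i$, after twisting by $\cO(-(n-1)y_i)$. Thus the annihilator of $1$, written as a monic polynomial in $\delta_i$, has coefficients that are regular on all of $E_i\times_ST$. They therefore lie in $\Gamma(T,\cO_T)$.
\end{proof}

\subsection{}
Let $\nabla_0$ be the determinant connection of the oper given by $L_1=\dots=L_g=t^n$. On $E_i$, away from the nodes, it is the trivial connection. So $(\cB,\nabla_0)$ is a determinant datum, and we may speak of the standard part of $\Opbar_{n,g}\times_{\Mbar}S$.

For $h\in\Gamma(S,\cO_S)$, let $Y_n(h)$ be the $S$-scheme of polynomials
\[
L=t^n+a_2t^{n-2}+\dots+a_n\qquad\text{that divide}\qquad t^p-ht .
\]

\begin{prop}\label{chain}
The standard part of $\Opbar_{n,g}\times_{\Mbar}S$ is isomorphic to
\[
Y_n(h_1)\times_S\dots\times_SY_n(h_g).
\]
\end{prop}

\begin{proof}
We apply Lemma \ref{glue}. The vector field $\delta_i$ acts on $1\wedge\delta_i\wedge\dots\wedge\delta_i^{n-1}$ as minus the coefficient of $t^{n-1}$ in $L_i$. So the determinant connection is $\nabla_0$ exactly when these coefficients vanish. The $p$-curvature on $E_i$ is the action of the central element $\delta_i^p-h_i\delta_i$. It vanishes exactly when $L_i$ divides $t^p-h_it$. Both conditions may be checked away from the nodes.
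\end{proof}

Suppose now that $S$ is the spectrum of an algebraically closed field. If $h=0$, then $Y_n(h)$ has the single point $t^n$. If $h\neq0$, choose $\gamma$ with $\gamma^{p-1}=h$. The points of $Y_n(h)$ are then the polynomials $\prod_{a\in A}(t-\gamma a)$, where $A\subseteq\Fp$ has $n$ elements and sum zero. So on a chain of ordinary elliptic curves, the standard points correspond to tuples $(A_1,\dots,A_g)$ of such sets.

\begin{cor}\label{points}
Suppose that $3\leq n\leq p-3$ and that $S$ is the spectrum of an algebraically closed field.
\begin{itemize}
\item[(i)] If every $E_i$ is supersingular, there is exactly one standard point, and it lies in $\Sigma$.
\item[(ii)] If every $E_i$ is ordinary, then $\Opbar_{n,g}\to\Mbar$ is \'etale at each standard point.
\item[(iii)] In case \textup{(ii)}, the point $(A_1,\dots,A_g)$ is fixed by $\iota$ if and only if $A_i=-A_i$ for all $i$. It lies in $\Sigma$ if and only if every $A_i$ is an arithmetic progression.
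\end{itemize}
\end{cor}

\begin{proof}
The $(n-1)$-st symmetric power of the standard oper given by the polynomials $t^2-c_i^2$ is the standard oper given by
\begin{equation}\label{AP}
L_i=\prod_{j=0}^{n-1}\bigl(t-(n-1-2j)c_i\bigr).
\end{equation}
Taking $c_i=0$ proves (i).

For $h\neq0$ the polynomial $t^p-ht$ is separable, so $Y_n(h)$ is reduced by Hensel's lemma. Assertion (ii) follows from Proposition \ref{chain} and Theorem \ref{thmB}.

Dualizing replaces $L_i(t)$ by $(-1)^nL_i(-t)$. The twist that restores the determinant datum is trivial away from the nodes, because the coefficient of $t^{n-1}$ is zero. This proves the first part of (iii).

By (\ref{AP}), a tuple of progressions gives a point of $\Sigma$. For the converse, it suffices to show that $\cV$ is standard whenever $\sigma(\cV)$ is. Let $a$, $a'$ be the eigenvalues of the residue of $\cV$ at a node. The determinant datum gives $a+a'=1$. The residue of $\Sym^{n-1}\cV$ has as its eigenvalues a progression with difference $a-a'$. After translating this progression to have sum zero, the sum of its squares is
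\[
(a-a')^2\cdot\frac{n(n^2-1)}{12}.
\]
If $\sigma(\cV)$ is standard, this equals the nonzero element $n(n^2-1)/12$. Hence $a-a'=\pm1$ and $\{a,a'\}=\{0,1\}$.
\end{proof}

\begin{lemma}\label{subsets}\leavevmode
\begin{itemize}
\item[(i)] If $3\leq n\leq p-3$, there is an $n$-element set $A\subseteq\Fp$ with sum zero and $A\neq-A$.
\item[(ii)] If $4\leq n\leq p-4$, there is an $n$-element set $A\subseteq\Fp$ with $A=-A$ that is not an arithmetic progression.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In the cyclic order on $\Fp$, the set $\{0,1,\dots,n-2,n\}$ consists of two runs, of lengths $n-1\geq2$ and $1$. They are separated by gaps of lengths $1$ and $p-n-1\geq2$. A reflection $a\mapsto c-a$ preserving the set would preserve each run and exchange the gaps, which is impossible. We take for $A$ the translate with sum zero.

(ii) Put $m:=(p-1)/2$. There are $\binom{m}{\lfloor n/2\rfloor}$ sets of size $n$ with $A=-A$. This number exceeds $m$, since $2\leq\lfloor n/2\rfloor\leq m-2$. A progression of length $n$ with sum zero is determined by its difference up to sign, so there are at most $m$ of them.
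\end{proof}

\section{The component of symmetric powers}

In this section we prove parts (i) and (ii) of Theorem \ref{C} and deduce Theorem \ref{A}. Until \S\,\ref{endA}, we assume that $3\leq n\leq p-3$.

\subsection{}\label{local}
Let $X_0$ be a chain of $g$ supersingular elliptic curves over $k$. Let $\xi\in\Sigma$ be its standard point (cf.~Corollary \ref{points} (i)). Let
\[
R=k[[t_1,\dots,t_{3g-3}]]
\]
be the universal deformation ring of $X_0$, where $t_1,\dots,t_{g-1}$ are the parameters that smooth the nodes. Let $U$ be the spectrum of the completed local ring of $\Opbar_{n,g}$ at $\xi$. It is finite over $\Spec R$.

Over $T:=\Spec R/(t_1,\dots,t_{g-1})$, the universal curve is a chain of elliptic curves. Its components, with their marked points, deform independently. Hence they are all ordinary over the generic point $\eta$ of $T$.

The standard part of $\Opbar_{n,g}\times_{\Mbar}T$ is open and closed, and it is finite over $T$. Its only point over the closed point of $T$ is $\xi$. It therefore equals $U\times_RT$. In other words:
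\begin{equation}\label{special}
\text{the points of $U$ over $\eta$ are exactly the standard points over $\eta$.}
\end{equation}

\begin{prop}\label{components}
The substack $\Sigma$ is a smooth irreducible component of $\Opbar_{n,g}$, and $\Opbar_{n,g}\to\Mbar$ is \'etale at its generic point. The point $\xi$ lies on at least two irreducible components, and on at least three if $4\leq n\leq p-4$.
\end{prop}

\begin{proof}
By Lemma \ref{immersion} and Theorem \ref{known} (iii), $\Sigma$ is smooth and irreducible of dimension $3g-3$. So it is a component. By Corollary \ref{points} (ii) and (iii), it contains a point where $\Opbar_{n,g}\to\Mbar$ is \'etale. This proves the first assertion.

Choose $A$ as in Lemma \ref{subsets} (i), and consider the standard geometric point $(A,\dots,A)$ over $\eta$. It is not fixed by $\iota$. It does not lie in $\Sigma$, because a progression with sum zero is symmetric. Let $\Sigma_1$ be the irreducible component through this point. Then $\Sigma_1\neq\Sigma$, and $\xi\in\Sigma_1$ by (\ref{special}).

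If $4\leq n\leq p-4$, Lemma \ref{subsets} (ii) gives in the same way a component $\Sigma_2\neq\Sigma$ through $\xi$. It contains an \'etale point fixed by $\iota$. Within the \'etale locus, the fixed locus of $\iota$ is open. Hence $\iota$ fixes $\Sigma_2$ pointwise, and so $\Sigma_2\neq\Sigma_1$.
\end{proof}

\subsection{}
Let $\Sigma'$ be the union of the components other than $\Sigma$. Let $D_n$ and $D_2$ be the closed substacks of $\Sigma$ defined by the Fitting ideals
\[
\Fitt_0\bigl(\Omega_{\Opbar_{n,g}/\Mbar}\big|_\Sigma\bigr)
\qquad\text{and}\qquad
\Fitt_0\bigl(\Omega_{\Sigma/\Mbar}\bigr)
\]
respectively.

\begin{prop}\label{gamma}
The substacks $D_n$ and $D_2$ are Cartier divisors on $\Sigma$. Their difference
\[
\Gamma:=D_n-D_2
\]
is effective, and its support is $\Sigma\cap\Sigma'$.
\end{prop}

\begin{proof}
Let $s$ be a $k$-point of $\Sigma$, and let $R_s$ be the completed local ring of $\Mbar$ at its image. By Theorem \ref{thmB}, the completed local ring of $\Opbar_{n,g}$ at $s$ has the form
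\[
R_s[[z_1,\dots,z_a]]/(f_1,\dots,f_a).
\]
As $\Sigma$ is smooth of the same dimension, its ideal in $R_s[[z_1,\dots,z_a]]$ is generated by a regular sequence $\phi_1,\dots,\phi_a$. Write $f_i=\sum_jM_{ij}\phi_j$. On $\Sigma$ we have
\[
\det\Bigl(\frac{\partial f_i}{\partial z_j}\Bigr)
=\det M\cdot\det\Bigl(\frac{\partial\phi_i}{\partial z_j}\Bigr).
\]
The two Jacobian determinants define $D_n$ and $D_2$. The left-hand side is nonzero by Proposition \ref{components}. Hence $D_n$ and $D_2$ are Cartier divisors, and $\Gamma$ is the effective divisor defined by $\det M$.

By Nakayama's lemma, $\det M$ is a unit if and only if the $f_i$ and the $\phi_j$ generate the same ideal. This means that $\Opbar_{n,g}=\Sigma$ near $s$, which implies $s\notin\Sigma'$.

Conversely, suppose that $s\notin\Sigma'$. Near $s$, the stack $\Opbar_{n,g}$ then has the same support as $\Sigma$. There it is generically reduced by Proposition \ref{components}, and it is Cohen--Macaulay by Theorem \ref{thmB}. So it is reduced, and it equals $\Sigma$ near $s$.
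\end{proof}

\subsection{}
We now pass from the boundary to smooth curves. Call a closed subset of $U$ a \emph{boundary subset} if it lies over the locus $t_1\cdots t_{g-1}=0$ of singular curves.

\begin{lemma}\label{notboundary}
Let $C\subseteq U$ be an irreducible closed subset of dimension $3g-4$. If $U\to\Spec R$ is \'etale at no point of $C$, then $C$ is not a boundary subset.
\end{lemma}

\begin{proof}
The image of $C$ in $\Spec R$ is an irreducible divisor. If $C$ were a boundary subset, this divisor would be $\{t_i=0\}$ for some $i\leq g-1$, and it would contain $\eta$. By (\ref{special}), $C$ would then contain a standard point over $\eta$. This contradicts Corollary \ref{points} (ii).
\end{proof}

\begin{cor}\label{interior}\leavevmode
\begin{itemize}
\item[(i)] The divisor $\Gamma$ meets $\Op_{n,g}$.
\item[(ii)] The irreducible components through $\xi$, restricted to $\Op_{n,g}$, all lie in one connected component of $\Op_{n,g}$.
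\end{itemize}
\end{cor}

\begin{proof}
(i) By Propositions \ref{components} and \ref{gamma}, $\xi$ lies on $\Gamma$. So the pull-back of $\Gamma$ to $U$ has an irreducible component $C$ of dimension $3g-4$. As $C$ lies in $D_n$, it contains no \'etale point. Now apply Lemma \ref{notboundary}.

(ii) We use Hartshorne's connectedness theorem (cf.~\cite{Ha}). It says that any two irreducible components of a Cohen--Macaulay local scheme are joined by a sequence of components in which consecutive members meet in codimension one. The morphism $U\to\Spec R$ is not \'etale where two components meet. By Lemma \ref{notboundary}, each of these intersections meets the preimage of $\Mg$. Hence this preimage is connected. It is also dense in $U$, by flatness. The assertion follows.
\end{proof}

\subsection{}\label{endA}
We now allow any $n$ with $1<n<p$.

\begin{thm}[= Theorem \ref{A}]\label{thmA}
If $n\in\{2,p-2,p-1\}$, then $\Opbar_{n,g}$ and $\Op_{n,g}$ are smooth and irreducible. Otherwise both are reducible, and their reductions are not normal.
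\end{thm}

\begin{proof}
The first assertion is Theorem \ref{known} (iii) and (iv). Suppose that $3\leq n\leq p-3$. By Proposition \ref{gamma} and Corollary \ref{interior} (i), some point of $\Op_{n,g}$ lies on two distinct irreducible components. This proves the second assertion.
\end{proof}

\section{The class of the intersection divisor}

In this section we prove Theorem \ref{C} (iii). We assume that $3\leq n\leq p-3$, and we put $\Sigma^\circ:=\Sigma\cap\Op_{n,g}$.

\subsection{}
Let $f:X\to\Sigma^\circ$ be the universal curve, and let $f':X^{(1)}\to\Sigma^\circ$ be its Frobenius twist. Choose determinant data of ranks $2$ and $n$ over $\Mg$, and form $Q_1=Z$, $Q_2$, and $Q_n$ over $\Mg$ as in \S\,\ref{Qsec}. The zero section of $Z$ and the isomorphisms (\ref{product}) give morphisms
\[
u_m:\Sigma^\circ\to Q_m\qquad(m=1,2,n).
\]

\begin{prop}\label{GRR}
For $m\in\{1,2,n\}$, put $\rho_m:=m(p-m)$. The ideal $\Fitt_0(u_m^*\Omega_{Q_m/\Mg})$ defines the zero locus of a section of a line bundle whose rational class is
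\[
\frac{\rho_m(\rho_m+1)}{p}\cdot\lambda .
\]
\end{prop}

\begin{proof}
Let $\cH$ be the sheaf attached to the family $u_m$. By Cartier's theorem, it is a vector bundle on $X^{(1)}$ with $F^*\cH=\sHom_{\cO_X}(\cK,\cV)$.

Work on an affine \'etale chart of $\Sigma^\circ$. The complex $Rf'_*\cH$ is represented there by a morphism $C^0\to C^1$ of vector bundles. They have equal ranks by (\ref{chi0}). For a coherent module $N$, the extensions of $u_m$ to the trivial square-zero thickening by $N$ are classified by $\Hom_{\cA}(\cK,\cV\otimes N)$. Hence
\[
\Hom(u_m^*\Omega_{Q_m/\Mg},N)=H^0(\cH\otimes N)=\ker(C^0\otimes N\to C^1\otimes N),
\]
functorially in $N$. So $u_m^*\Omega_{Q_m/\Mg}$ is the cokernel of $C^{1\vee}\to C^{0\vee}$. Its Fitting ideal is therefore defined by the canonical section of $(\det Rf'_*\cH)^{-1}$.

It remains to compute $c_1(Rf'_*\cH)$. Put $K:=c_1(\omega)$ and $K':=c_1(\omega_{X^{(1)}/\Sigma^\circ})$. The Grothendieck--Riemann--Roch theorem gives
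\[
c_1(Rf'_*\cH)=f'_*\Bigl(\mathrm{ch}_2(\cH)-\tfrac12c_1(\cH)K'+\tfrac{\rho_m}{12}K'^2\Bigr).
\]
The morphism $F$ is finite and flat of degree $p$, so $f'_*=\frac1pf_*F^*$. Also $F^*K'=pK$. The same theorem applied to $\cO_X$ gives Mumford's relation $f_*K^2=12\lambda$. By (\ref{pieces}), we obtain
\[
c_1(Rf'_*\cH)=\frac{\lambda}{p}\sum_{0\leq i<m\leq j<p}\bigl(6(j-i)^2-6p(j-i)+p^2\bigr).
\]
The summand equals $6(j-i-\frac p2)^2-\frac{p^2}{2}$. Over the $\rho_m$ pairs $(i,j)$, the difference $j-i$ has mean $p/2$ and variance
\[
\frac{m^2-1}{12}+\frac{(p-m)^2-1}{12}=\frac{p^2-2\rho_m-2}{12}.
\]
So the sum equals $-\rho_m(\rho_m+1)$, as required.
\end{proof}

\begin{thm}[= Theorem \ref{C} (iii)]\label{class}
In the rational Chow group of $\Sigma^\circ$,
\[
[\Gamma]=\frac{(n-2)(p-n-2)\bigl(n(p-n)+2p-3\bigr)}{p}\cdot\lambda .
\]
In particular, $\Gamma$ meets every complete curve in $\Sigma^\circ$.
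\end{thm}

\begin{proof}
On a chain of ordinary elliptic curves, $Z$ is the reduced scheme defined by $a_i^p=h_ia_i$ for $1\leq i\leq g$. Hence $Z$ is unramified along its zero section over the generic point of $\Mbar$. So the ideal $\Fitt_0(u_1^*\Omega_{Z/\Mg})$ is nonzero, and it defines a Cartier divisor $H$ on $\Sigma^\circ$.

For $m=2,n$, the isomorphism (\ref{product}) shows that $\Fitt_0(u_m^*\Omega_{Q_m/\Mg})$ defines the divisor $D_m+H$. By Proposition \ref{GRR},
\[
[\Gamma]=[D_n+H]-[D_2+H]=\frac{(\rho_n-\rho_2)(\rho_n+\rho_2+1)}{p}\cdot\lambda .
\]
We have $\rho_n-\rho_2=(n-2)(p-n-2)$ and $\rho_n+\rho_2+1=n(p-n)+2p-3$. This proves the formula.

The coefficient of $\lambda$ is positive. The Hodge class is ample on the coarse moduli space of principally polarized abelian varieties (cf.~\cite{FC}, Chap.~V, Theorem 2.3). By Torelli's theorem, the morphism from $\Sigma^\circ$ to that space has finite fibers. Hence $\Gamma$ has positive degree on every complete curve in $\Sigma^\circ$.
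\end{proof}

\end{document}
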